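\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}

\numberwithin{equation}{section}

\begin{document}

\title[Harmonic forms on Oeljeklaus-Toma manifolds]{A direct computation of Dolbeault harmonic forms on Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kasuya's theorem which describes the Dolbeault harmonic forms of Oeljeklaus-Toma manifolds and implies their geometric Dolbeault formality.
The norm form of the number field, read as a differential operator, takes the place of Cousin groups and Diophantine estimates.
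The degeneration of the Fr\"olicher spectral sequence is a corollary instead of an ingredient.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Hermitian manifold and $(A^{\ast,\ast}(M),\db)$ its Dolbeault complex.
A form $\omega$ is called harmonic if $\db\omega=\db^{\ast}\omega=0$.
The Hodge theorem states that each class in the Dolbeault cohomology $H^{\ast,\ast}_{\db}(M)$ contains exactly one harmonic form (\cite[Chapter 0, Section 6]{GH}).
A complex manifold is geometrically Dolbeault formal if, for some Hermitian metric, the harmonic forms are closed under the wedge product.
They then form a subalgebra with zero differential whose inclusion in $A^{\ast,\ast}(M)$ is a quasi-isomorphism, so that $M$ is Dolbeault formal in the sense of \cite{NT}.

Oeljeklaus-Toma manifolds (OT-manifolds) are non-K\"ahler quotients of $H^{s}\times\C^{t}$ built from number fields, where $H$ is the upper half-plane (\cite{OT}).
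In \cite[Theorem 3.3, Corollary 3.5, Theorem 3.6]{K}, Kasuya shows that their harmonic forms for a natural metric make up an explicit algebra $B^{\ast,\ast}_{\Lambda}$, and hence that they are geometrically Dolbeault formal.
The difficult point is that there are no other harmonic forms.
Kasuya obtains it by counting dimensions, using the de Rham cohomology of solvmanifolds and the theorem of Otiman and Toma \cite{OTH} that the Fr\"olicher spectral sequence degenerates at $E_{1}$.
That theorem rests on a Leray spectral sequence and on the cohomology of convex domains in Cousin groups, where $\db$ is inverted by Fourier series and a Liouville-type inequality controls the small divisors.
The later proof in \cite[Section 4]{KL} depends on the same analysis of Cousin groups, and so does the recent work of Ornea and Stanciu \cite{OS} on Endo-Pajitnov manifolds.

In this paper we prove Kasuya's theorem (Theorem \ref{main}) from the Hodge theorem, the uniqueness of Fourier coefficients and the non-degeneracy of the trace form.
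An OT-manifold is a torus bundle over a torus.
The coordinate vector fields along the fibers are not defined on the manifold, because the units rescale them.
But the units have norm one, so the product
\[
D=\prod_{j=1}^{s}\frac{\partial}{\partial y_{j}}\ \prod_{k=1}^{t}\frac{\partial^{2}}{\partial z_{k}\partial\bar z_{k}}
\]
of all of them is defined.
The factor $\partial/\partial\bar z_{t}$ makes $D$ homotopic to zero on the Dolbeault complex, and therefore $D$ annihilates harmonic forms.
On a non-constant Fourier mode of a fiber, $D$ is multiplication by a non-zero constant times the norm of a non-zero algebraic number.
Thus harmonic forms are constant along the fibers, and what remains is a constant coefficient Laplacian on the base.
We never invert $\db$, and no estimate is needed.

The solvmanifold presentation, the metric and the algebra $B^{\ast,\ast}_{\Lambda}$ are due to Kasuya (\cite{KV,K}).
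Fourier expansion along the fibers is used in \cite{OTH,APV}.
For de Rham cohomology, the plan of passing first to fiberwise constant forms and then to the base is carried out by Istrati and Otiman \cite{IO}.
Lemma \ref{kill} is modelled on the classical proof, by Cartan's formula, that Killing fields annihilate harmonic forms, and it is close in spirit to Wigner's lemma on the center of an enveloping algebra (\cite[Chapter I]{BW}).
The new ingredient, to our knowledge, is the use of $D$.

The proof is complete at the end of Section 3.
Section 4 adds that the same argument removes the degeneration hypothesis from Kasuya's results on more general solvmanifolds.

\section{Harmonic forms on certain solvmanifolds}\label{solv}

Fix $s,t\ge1$, and put $n=s+2t$ and $N=\R^{s}\oplus\C^{t}$.
Given $\R$-linear functions $\psi_{1},\dots,\psi_{t}:\R^{s}\to\C$, let $G=\R^{s}\ltimes_{\phi}N$, where
\[
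\phi(x)(y,z)=(e^{x_{1}}y_{1},\dots,e^{x_{s}}y_{s},e^{\psi_{1}(x)}z_{1},\dots,e^{\psi_{t}(x)}z_{t}).
\]
Let $\Lambda\subset\R^{s}$ and $\Delta\subset N$ be lattices with $\phi(\lambda)\Delta=\Delta$ for all $\lambda\in\Lambda$.
We put $\Gamma=\Lambda\ltimes_{\phi}\Delta$ and $M=\Gamma\backslash G$, and we regard forms on $M$ as $\Gamma$-invariant forms on $G$.

The functions $w_{j}=y_{j}+\sqrt{-1}e^{x_{j}}$ and $z_{k}$ identify $G$ with $H^{s}\times\C^{t}$.
Left translations become complex affine maps, so $M$ is a compact complex manifold.
A left-invariant frame of $(1,0)$-forms is
\[
\alpha_{j}=-\sqrt{-1}e^{-x_{j}}dw_{j}=dx_{j}-\sqrt{-1}e^{-x_{j}}dy_{j},\qquad \beta_{k}=e^{-\psi_{k}(x)}dz_{k}.
\]
(The substitution $y\mapsto-y$ gives the frame in \cite{K}.)
We use the metric $h_{G}=\sum\alpha_{j}\cdot\bar\alpha_{j}+\sum\beta_{k}\cdot\bar\beta_{k}$.
For $I,J\subset[s]=\{1,\dots,s\}$ and $K,L\subset[t]$, write
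\[
\eta_{IJKL}=\bar\alpha_{I}\wedge\alpha_{J}\wedge\beta_{K}\wedge\bar\beta_{L},\qquad
\Psi_{JKL}=\sum_{j\in J}x_{j}+\sum_{k\in K}\psi_{k}+\sum_{l\in L}\bar\psi_{l}.
\]
We normalize the pointwise inner product so that the $\eta_{IJKL}$ are orthonormal; a constant factor in each degree does not affect harmonicity.
The form
\[
\theta_{JKL}=e^{\Psi_{JKL}}\alpha_{J}\wedge\beta_{K}\wedge\bar\beta_{L}=(-\sqrt{-1})^{|J|}\,dw_{J}\wedge dz_{K}\wedge d\bar z_{L}
\]
on $G$ is closed.
Kasuya's algebra is
\[
B^{\ast,\ast}_{\Lambda}=\left\langle\,\bar\alpha_{I}\wedge\theta_{JKL}\ \middle|\ e^{\Psi_{JKL}(\lambda)}=1\text{ for all }\lambda\in\Lambda\,\right\rangle\subset A^{\ast,\ast}(M).
\]
It is a subalgebra: $\Psi_{JKL}$ is additive under disjoint unions of the index sets, so a product of two of the listed forms is zero or, up to sign, another one.

Write $(v_{1},\dots,v_{n})=(y_{1},\dots,y_{s},z_{1},\dots,z_{t},\bar z_{1},\dots,\bar z_{t})$, and define characters $\chi_{i}$ of $\Lambda$ by $v_{i}\circ\phi(\lambda)=\chi_{i}(\lambda)v_{i}$.
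The determinant of $\phi(\lambda)$ is positive and $\phi(\lambda)$ preserves $\Delta$.
Hence
\begin{equation}\label{det}
\chi_{1}\cdots\chi_{n}=1.
\end{equation}
So the real linear function $\Psi_{[s][t][t]}$ vanishes on $\Lambda$, and thus everywhere.
It follows that the volume form of $h_{G}$ is a constant multiple of Lebesgue measure in $(x,y,z)$.

Let $D_{i}$ be the Lie derivative along $\partial/\partial v_{i}$, acting on forms on $G$.
It acts by differentiating coefficients, both in the frame $\eta_{IJKL}$ and in the coordinate frame of $(w,z)$, since both frames are $N$-invariant.
The $D_{i}$ commute with each other.
They commute with $\db$ and $\db^{\ast}$, because $N$ acts on $G$ by holomorphic isometries.
Put
\[
D=D_{1}D_{2}\cdots D_{n}.
\]

\begin{lemma}\label{kill}
The operator $D$ acts on $A^{\ast,\ast}(M)$, and $D\omega=0$ for every harmonic form $\omega$ on $M$.
\end{lemma}

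\begin{proof}
Let $\iota$ be contraction with $\partial/\partial v_{n}=\partial/\partial\bar z_{t}$.
Writing $\db$ in the coordinates $(w,z)$, we see that $\db\iota+\iota\db=D_{n}$.
Hence $T=\iota D_{1}\cdots D_{n-1}$ satisfies
\begin{equation}\label{homotopy}
\db T+T\db=D.
\end{equation}
An element $\gamma\in\Gamma$ lying over $\lambda\in\Lambda$ sends $\partial/\partial v_{i}$ to $\chi_{i}(\lambda)\,\partial/\partial v_{i}$.
Thus $D_{i}\gamma^{\ast}=\chi_{i}(\lambda)\gamma^{\ast}D_{i}$ and $\iota\gamma^{\ast}=\chi_{n}(\lambda)\gamma^{\ast}\iota$.
By \eqref{det}, both $D$ and $T$ commute with $\gamma^{\ast}$, so they are differential operators on $M$.

Formal adjoints are computed locally.
By integration by parts, the formal adjoint of $D_{i}$ is minus the Lie derivative along the conjugate vector field.
Conjugation permutes the fields $\partial/\partial v_{i}$, so $D^{\ast}=(-1)^{n}D$.
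If $\omega$ is harmonic, then $D\omega$ is $\db$-closed, and \eqref{homotopy} gives $D^{2}\omega=\db TD\omega$.
Therefore, for the $L^{2}$ product on $M$,
\[
(-1)^{n}\|D\omega\|^{2}=(D^{2}\omega,\omega)=(TD\omega,\db^{\ast}\omega)=0.\qedhere
\]
\end{proof}

Let $C\subset A^{\ast,\ast}(M)$ be the space of forms $\sum f_{IJKL}\,\eta_{IJKL}$ whose coefficients depend only on $x$.
These coefficients are arbitrary smooth functions on the torus $\Lambda\backslash\R^{s}$.

\begin{lemma}\label{base}
A form in $C$ is harmonic if and only if it belongs to $B^{\ast,\ast}_{\Lambda}$.
\end{lemma}

\begin{proof}
The space $C$ consists of the forms on $M$ killed by all $D_{i}$, so it is preserved by $\db$ and $\db^{\ast}$.
Up to a constant, the $L^{2}$ product on $C$ is given by integrating over $\Lambda\backslash\R^{s}$ with Lebesgue measure.

Fix $J,K,L$ and put $\Psi=\Psi_{JKL}$.
Since $2dx_{j}=\alpha_{j}+\bar\alpha_{j}$, we have $\bar\alpha_{j}=2\db x_{j}$.
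Hence $e^{\Psi}\eta_{IJKL}=\bar\alpha_{I}\wedge\theta_{JKL}$ is $\db$-closed, and for $f=f(x)$ we get
\[
2\db(f\eta_{IJKL})=\sum_{j=1}^{s}(\nabla_{j}f)\,\bar\alpha_{j}\wedge\eta_{IJKL},
\]
where
\[
\nabla_{j}f=e^{\Psi}\frac{\partial}{\partial x_{j}}(e^{-\Psi}f)=\frac{\partial f}{\partial x_{j}}-\frac{\partial\Psi}{\partial x_{j}}f.
\]
So $C$ is an orthogonal sum of subcomplexes indexed by $(J,K,L)$.
On each of them $2\db=\sum\varepsilon_{j}\nabla_{j}$ and $2\db^{\ast}=\sum\varepsilon_{j}^{\ast}\nabla_{j}^{\ast}$, where $\varepsilon_{j}$ is the left wedge product with $\bar\alpha_{j}$.
The operators $\nabla_{j}$ and $\nabla_{k}^{\ast}$ are scalar with constant coefficients, so they commute with each other and with the $\varepsilon_{i}$ and $\varepsilon_{i}^{\ast}$.
Moreover $\varepsilon_{j}\varepsilon_{k}^{\ast}+\varepsilon_{k}^{\ast}\varepsilon_{j}=\delta_{jk}$.
Therefore
\[
4(\db\db^{\ast}+\db^{\ast}\db)=\sum_{j=1}^{s}\nabla_{j}^{\ast}\nabla_{j}.
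\]
Thus a form in $C$ is harmonic exactly when each coefficient $f_{IJKL}$ is killed by all the corresponding $\nabla_{j}$, that is, when it is a constant multiple of $e^{\Psi_{JKL}}$.
A non-zero multiple of $e^{\Psi_{JKL}}$ is $\Lambda$-periodic if and only if $e^{\Psi_{JKL}}=1$ on $\Lambda$.
\end{proof}

Let $\Delta^{\ast}$ be the lattice of real linear forms $\xi$ on $N$ with $\xi(\Delta)\subset\Z$.
We write them as $\xi=\sum_{i=1}^{n}\xi_{i}v_{i}$ with $\xi_{i}\in\C$, and consider the condition
\begin{equation}\label{norm}
\xi_{1}\xi_{2}\cdots\xi_{n}\neq0\qquad\text{for every non-zero }\xi\in\Delta^{\ast}.
\end{equation}

\begin{thm}\label{harm}
Suppose that \eqref{norm} holds.
Then the space of harmonic forms of $(M,h_{G})$ is $B^{\ast,\ast}_{\Lambda}$.
\end{thm}

\begin{proof}
As $B^{\ast,\ast}_{\Lambda}\subset C$, by Lemma \ref{base} it is enough to show that every harmonic form lies in $C$.
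Let $f$ be one of its coefficients in the frame $\eta_{IJKL}$.
For fixed $x$, this is a smooth function on the torus $\Delta\backslash N$.
Let $f_{\xi}(x)$ be its Fourier coefficient at the character $e^{2\pi\sqrt{-1}\xi}$, for $\xi\in\Delta^{\ast}$.
Lemma \ref{kill} gives $Df=0$, and hence
\[
(2\pi\sqrt{-1})^{n}\,\xi_{1}\cdots\xi_{n}\,f_{\xi}(x)=0.
\]
By \eqref{norm}, $f_{\xi}=0$ for all $\xi\neq0$.
So $f$ depends only on $x$.
\end{proof}

\begin{cor}\label{cons}
Suppose that \eqref{norm} holds.
Then the inclusion induces an isomorphism $B^{\ast,\ast}_{\Lambda}\cong H^{\ast,\ast}_{\db}(M)$ of bigraded algebras, $M$ is geometrically Dolbeault formal, and the Fr\"olicher spectral sequence of $M$ degenerates at $E_{1}$.
\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{harm} and the Hodge theorem, since $B^{\ast,\ast}_{\Lambda}$ is a subalgebra.
For the last, take a basis element $\bar\alpha_{I}\wedge\theta_{JKL}$ of $B^{p,q}_{\Lambda}$.
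The form $2^{|I|}dx_{I}\wedge\theta_{JKL}$ on $M$ is $d$-closed.
It is the sum of $\bar\alpha_{I}\wedge\theta_{JKL}$ and of terms of type $(p+r,q-r)$ with $r>0$.
So every class in $E_{1}^{p,q}$ is represented by a $d$-closed form in $\bigoplus_{r\ge p}A^{r,\ast}(M)$, and all differentials $d_{1},d_{2},\dots$ vanish.
\end{proof}

\section{Oeljeklaus-Toma manifolds}

Let $F$ be a number field of degree $n=s+2t$, with $s,t\ge1$.
Number its embeddings so that $\sigma_{1},\dots,\sigma_{s}$ are real and $\sigma_{s+t+k}=\bar\sigma_{s+k}$ for $k\in[t]$.
The map $\sigma=(\sigma_{1},\dots,\sigma_{s+t})$ sends the ring of integers $\mathcal{O}_{F}$ onto a lattice $\Delta\subset N$.
Let $U$ be a group of units of $\mathcal{O}_{F}$, positive under the real embeddings, such that
\[
\ell(u)=(\log\sigma_{1}(u),\dots,\log\sigma_{s}(u))
\]
maps $U$ isomorphically onto a lattice $\Lambda\subset\R^{s}$.
The OT-manifold $X(F,U)$ of type $(s,t)$ is the quotient of $H^{s}\times\C^{t}$ by $U\ltimes\mathcal{O}_{F}$, where $(u,a)$ acts on the $i$-th coordinate by $\zeta\mapsto\sigma_{i}(u)\zeta+\sigma_{i}(a)$ (\cite{OT}).

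Choose a logarithm of $\sigma_{s+k}(u)$ for each $u$ in a basis of $U$.
This determines $\R$-linear functions $\psi_{k}$ with $e^{\psi_{k}(\ell(u))}=\sigma_{s+k}(u)$ for all $u\in U$.
Then $\phi(\ell(u))\sigma(a)=\sigma(ua)$, so $\phi(\Lambda)$ preserves $\Delta$.
In the coordinates $(w,z)$, the action of $\Gamma=\Lambda\ltimes_{\phi}\Delta$ on $G$ is the action of $U\ltimes\mathcal{O}_{F}$ just described.
Hence $X(F,U)=\Gamma\backslash G$, which is the presentation of \cite{KV}.
We have $e^{\Psi_{JKL}(\ell(u))}=\sigma_{JKL}(u)$, where
\[
\sigma_{JKL}=\prod_{j\in J}\sigma_{j}\prod_{k\in K}\sigma_{s+k}\prod_{l\in L}\sigma_{s+t+l}.
\]

\begin{lemma}\label{trace}
The lattice $\Delta=\sigma(\mathcal{O}_{F})$ satisfies \eqref{norm}.
\end{lemma}

\begin{proof}
Let $0\neq\xi\in\Delta^{\ast}$.
The $\Q$-linear map $a\mapsto\xi(\sigma(a))=\sum_{i}\xi_{i}\sigma_{i}(a)$ sends $F$ into $\Q$.
As the trace form is non-degenerate, it equals $a\mapsto{\rm Tr}_{F/\Q}(ba)=\sum_{i}\sigma_{i}(b)\sigma_{i}(a)$ for some non-zero $b\in F$.
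The embeddings are linearly independent over $\C$, so $\xi_{i}=\sigma_{i}(b)$ for all $i$.
Thus $\xi_{1}\cdots\xi_{n}$ is the norm of $b$, which is not zero.
\end{proof}

Theorem \ref{harm} and Corollary \ref{cons} now give Kasuya's theorem.

\begin{thm}\label{main}
Let $X=X(F,U)$ be any OT-manifold of type $(s,t)$.
The space of harmonic forms of $(X,h_{G})$ is
\[
B^{\ast,\ast}_{\Lambda}=\bigwedge\langle\bar\alpha_{1},\dots,\bar\alpha_{s}\rangle\otimes\left\langle\,e^{\Psi_{JKL}}\alpha_{J}\wedge\beta_{K}\wedge\bar\beta_{L}\ \middle|\ \sigma_{JKL}|_{U}=1\,\right\rangle,
\]
and its inclusion in $A^{\ast,\ast}(X)$ induces an isomorphism $B^{\ast,\ast}_{\Lambda}\cong H^{\ast,\ast}_{\db}(X)$.
In particular
\[
\dim H^{p,q}_{\db}(X)=\sum_{\substack{J\subset[s],\ K,L\subset[t]\\ |J|+|K|=p,\ \sigma_{JKL}|_{U}=1}}\binom{s}{q-|L|}.
\]
The manifold $X$ is geometrically Dolbeault formal, and hence Dolbeault formal.
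\end{thm}

They also give the degeneration theorem of \cite{OTH} and the Betti numbers found in \cite{IO}, neither of which has been used.

\begin{cor}
The Fr\"olicher spectral sequence of $X$ degenerates at $E_{1}$, and $\dim H^{r}(X,\C)=\sum_{p+q=r}\dim B^{p,q}_{\Lambda}$.
\end{cor}

\begin{rem}
The Bott-Chern cohomology for $t=1$ is a separate topic of \cite[Section 4]{K}, which we do not treat.
For the Bott-Chern numbers of all OT-manifolds we refer to \cite{ADOS}.
When $s\ge2$, they differ from those listed in Proposition 4.1 of the August 2020 version of \cite{K}.

For instance, let $t=1$ and $s\ge2$.
Then ${\rm Re}\,\psi_{1}=-\frac12\sum x_{j}$, so $B^{p,\ast}_{\Lambda}=0$ unless $p=0$ or $p=s+1$.
In particular $X$ has no non-zero holomorphic $2$-form.
The $(2,1)$-form $\db(\alpha_{1}\wedge\alpha_{2})$ is $d$-closed.
If it were $\db\partial\tau$ with $\tau$ of type $(1,0)$, then $\alpha_{1}\wedge\alpha_{2}-\partial\tau$ would be holomorphic and hence zero.
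The non-zero harmonic form $\bar\alpha_{1}\wedge\bar\alpha_{2}$ would then be $\db$-exact, which is impossible.
So $H^{2,1}_{BC}(X)\neq0$.
\end{rem}

\section{Solvmanifolds with arbitrary lattices}

For the general solvmanifolds of Section \ref{solv}, the first two claims of Corollary \ref{cons} are proved in \cite[Corollaries 2.4 and 2.5]{K} under the hypothesis that the Fr\"olicher spectral sequence degenerates at $E_{1}$.
If we let the operator depend on the Fourier mode, we need neither this hypothesis nor \eqref{norm}.

\begin{thm}
Theorem \ref{harm} and Corollary \ref{cons} hold without the condition \eqref{norm}.
\end{thm}

\begin{proof}
The condition was used only to show that $f_{\xi}=0$ for $0\neq\xi\in\Delta^{\ast}$, where $f$ is a coefficient of a harmonic form $\omega$.
Fix such a $\xi$, and let $W$ be the real span of the forms
\[
\xi\circ\phi(\lambda)=\sum_{i}\chi_{i}(\lambda)\xi_{i}v_{i},\qquad\lambda\in\Lambda.
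\]
The group $\Lambda$ preserves the lattice $W\cap\Delta^{\ast}$ of $W$, so it acts on $W$ with determinant $\pm1$.
Distinct characters of $\Lambda$ are linearly independent.
Hence $W\otimes\C$ has a basis of eigenvectors consisting of those sums $\sum_{i:\chi_{i}=\chi}\xi_{i}v_{i}$ which are non-zero, one for each character $\chi$ that occurs.
For each such $\chi$ choose one index $i$ with $\chi_{i}=\chi$ and $\xi_{i}\neq0$, and let $S$ be the set of chosen indices.
Then $S\neq\emptyset$ and $\prod_{i\in S}|\chi_{i}|=1$.
Moreover $S\not\subset[s]$, since otherwise $\sum_{i\in S}x_{i}$ would vanish on $\Lambda$.

Let $\bar D_{i}$ be the Lie derivative along the conjugate of $\partial/\partial v_{i}$, and put $P=\prod_{i\in S}D_{i}\bar D_{i}$.
This operator commutes with $\Gamma$ and with $\db$, and it is formally self-adjoint.
As $S\not\subset[s]$, one of its factors is the Lie derivative along some $\partial/\partial\bar z_{k}$.
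Replacing this factor by the contraction with $\partial/\partial\bar z_{k}$, we get an operator $T$ on $M$ with $\db T+T\db=P$.
As in Lemma \ref{kill}, $\|P\omega\|^{2}=(TP\omega,\db^{\ast}\omega)=0$.
Since $P$ multiplies $f_{\xi}$ by $\prod_{i\in S}(-4\pi^{2}|\xi_{i}|^{2})\neq0$, we conclude that $f_{\xi}=0$.
\end{proof}

\end{document}
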